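\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Necessity and limits of $q$-statistics in rank distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which entropies are extensive for ranked data drawn from a
source with power-law exponent $\alpha$. For the joint distribution of the
sizes at $m$ fixed ranks $k_1<\dots<k_m$, an extensive concave trace-form
entropy exists if and only if $(m+1-\alpha)k_i>i$ for every $i$. At small
probabilities it must then agree with a multiple of the Tsallis entropy of
index $q=1-(\alpha-1)/m$. One rank gives the dual index $2-\alpha$ proposed
by Yalcin, Robledo and Gell-Mann, while several ranks reach Zipf's law and
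all larger exponents. Conversely, extensivity forces a monotone source to
decay with exponent $\alpha$, and for $\alpha\leq2$ power laws are the only
solutions of a maximum entropy principle. We also count the typical complete
ranked lists, and so obtain the exact rate of contraction of configuration
space.
\end{abstract}

\indent \ \ ranked data $|$ extensive entropies $|$ order statistics

\vspace*{10pt}

When fortunes, city populations or earthquake energies are listed in
decreasing order, the size $N(k)$ at rank $k$ often falls off as a power of
$k$, the case $N(k)\propto1/k$ being Zipf's law. The simplest description
treats the list as $\cN$ independent values taken from a source
$P(N)\propto N^{-\alpha}$ \cite{pietronero}. Starting from it, Yalcin,
Robledo and Gell-Mann \cite{yrg} proposed that such data obey Tsallis
statistics \cite{tsallis}, with the index $\alpha$ governing the decay and the
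dual index $\alpha'=2-\alpha$ making the entropy extensive. They attributed
this to a contraction of configuration space to a set of vanishing measure.
The proposal has since been developed for the routes to chaos \cite{yvr}, and
for frequency rankings, general sources and number sequences
\cite{vr1,vr2,vr3}.

The extensive quantity in Refs. \cite{yrg,yvr} is
$\ln_{\alpha'}[N_{\max}/N(k)]$, where $\ln_qx=(x^{1-q}-1)/(1-q)$ and $N(k)$
is the smooth curve
\begin{equation}
\ln_\alpha N(k)=\ln_\alpha N_{\max}-k/\cN .  \label{curve}
\end{equation}
Its linear growth is Eq. (\ref{curve}) rewritten, and the probabilities with
which different data sets occur do not enter it. This leaves open whether the
entropy of those probabilities is extensive, whether another entropy would
serve equally well, whether extensivity tells us anything about the source,
and how small the contracted space is. Here we answer these four questions.
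Our main result is that, among all concave trace-form entropies, extensivity
alone selects the Tsallis form and its index, and we find exactly for which
sets of ranks it can be achieved.

Entropies of ranked samples have also been studied in statistics. Convergence
is known for the R\'enyi entropy of order greater than one of the normalized
maximum \cite{saeb1}, and for the Shannon entropy of the $k$th extreme
\cite{saeb2}. Exact values of the R\'enyi entropies of order statistics
characterize a continuous source \cite{baratpour}, and the limit law of
excesses over a threshold maximizes a Tsallis entropy \cite{bercher}. Our
problem requires orders smaller than one, for which rare configurations can
dominate. It also involves several ranks at once and an entropy that is not
given in advance.

In Section 1 we obtain the scaling limit of the distribution of the sizes at
given ranks. In Section 2 we classify its extensive entropies and interpret
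the duality of indexes. In Section 3 we reverse the argument and derive the
power law, first from extensivity and then from a maximum entropy principle
(MEP). In Section 4 we count complete ranked lists, and in Section 5 we
discuss the results and their scope.

\subsection*{Significance.}
The entropy appropriate to a complex system is usually chosen by supposing
that its accessible configurations are equally probable. Ranked data offer a
case where the choice can be settled with the true, strongly nonuniform,
probabilities. The Tsallis entropy is then the only possibility, and its
extensivity is a signature of power-law decay. The same calculation shows
where the rule based on equal probabilities fails, one instance being any
single rank under Zipf's law.

\section{The distribution functions for the sizes at given ranks}

The data are $\cN$ independent positive integers with distribution $P(N)$,
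sorted as $N(1)\geq\dots\geq N(\cN)$, and
$\Pi(N)=\sum_{N'\geq N}P(N')$. We fix $\alpha>1$ and put $\beta=\alpha-1$ and
$\gamma=1/\beta$. The source is a \emph{power law} of amplitude $B>0$ if
\begin{equation}
P(N)\sim\beta BN^{-\alpha},\qquad\text{so that}\quad\Pi(N)\sim BN^{-\beta},
\label{power}
\end{equation}
where $\sim$ means that the ratio tends to one. It is \emph{monotone} if
$P(N)$ is nonincreasing for large $N$. The letters $c$ and $C$ denote
positive constants, independent of $\cN$, that may change from line to line.

We choose a set $K$ of ranks $k_1<\dots<k_m$, fixed as $\cN$ grows, and write
$d_i=k_i-k_{i-1}$ with $k_0=0$. A configuration is a list
$n=(n_1\geq\dots\geq n_m)$, and $\cP(n)$ is the probability that
$N(k_i)=n_i$ for all $i$. We define
\begin{equation}
q=1-\frac{\alpha-1}{m},\qquad\ell=\cN^{\gamma},\qquad W=\ell^m,\qquad
\text{so that}\quad W^{1-q}=\cN .  \label{index}
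\end{equation}
We call $K$ \emph{admissible} if
\begin{equation}
(m+1-\alpha)k_i>i,\quad\text{that is,}\quad qk_i>i/m,\qquad i=1,\dots,m.
\label{adm}
\end{equation}
This implies $0<q<1$. Every $K$ is admissible when $m>\alpha$, and none is
when $m\leq\alpha-1$.

A datum can be generated by drawing a uniform variable on $(0,\cN)$ and
returning $N$ when it falls in $I_N=(\cN\Pi(N+1),\cN\Pi(N)]$. Therefore, ties
included,
\begin{equation}
\cP(n)=\int_{I_{n_1}\times\dots\times I_{n_m}}b_\cN(u)\,du,  \label{exact}
\end{equation}
where $b_\cN$ is the joint density of uniform order statistics \cite{david},
\[
b_\cN(u)=\frac{\cN!}{(\cN-k_m)!\,\cN^{k_m}}
\Big(1-\frac{u_m}{\cN}\Big)^{\cN-k_m}
\prod_{i=1}^m\frac{(u_i-u_{i-1})^{d_i-1}}{\Gamma(d_i)}
\]
for $0=u_0<u_1<\dots<u_m<\cN$, and zero elsewhere. For $\cN\geq2k_m$ we have
\begin{equation}
b_\cN(u)\leq\prod_iu_i^{d_i-1}e^{-u_i/(2m)},\qquad
b_\cN(u)\to b(u)=e^{-u_m}\prod_i\frac{(u_i-u_{i-1})^{d_i-1}}{\Gamma(d_i)},
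\label{bbound}
\end{equation}
the convergence being locally uniform in the ordered region.

To turn sums into integrals we assign to each point of the cone
$\cC=\{x_1>\dots>x_m>0\}$ the configuration
$n_i(x)=1+\sum_{j\geq i}\lfloor\ell(x_j-x_{j+1})\rfloor$, with $x_{m+1}=0$.
Every configuration occupies a cell of volume $1/W$, and
$|n_i(x)-\ell x_i|\leq m$. Thus $\varphi_\cN(x)=W\cP(n(x))$ is a probability
density on $\cC$.

We need its limit for power laws, and also for monotone sources of which we
know only that
\begin{equation}
\Pi(N)\leq CN^{-\beta}.  \label{tail}
\end{equation}
For the latter $P(N)\leq2\Pi(\lceil N/2\rceil)/N\leq CN^{-\alpha}$ at large
$N$. By Helly's selection theorem and dominated convergence, every sequence
$\cN\to\infty$ has a subsequence along which
\begin{equation}
\ell\cN P(N)\to\rho(x),\qquad\cN\Pi(N)\to R(x)=\int_x^\infty\rho(x')\,dx',
\qquad\text{when }N/\ell\to x.  \label{profile}
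\end{equation}
Here $\rho$ is a nonincreasing function and $x>0$ is any of its continuity
points. We call $\rho$ a \emph{profile} of the source. A power law, monotone
or not, has the single profile $\beta Bx^{-\alpha}$. Conversely, the choice
$\cN=\lfloor N^\beta\rfloor$ shows that a monotone source with only this
profile is a power law. Replacing $\cN$ by $\lfloor\lambda\cN\rfloor$ shows
that if $\rho$ is a profile then so is
$\rho_\lambda(x)=\lambda^{1+\gamma}\rho(\lambda^\gamma x)$, for every
$\lambda>0$.

Along the subsequence in Eq. (\ref{profile}), for almost every $x$,
\begin{equation}
\varphi_\cN(x)\to f(x)=b\big(R(x_1),\dots,R(x_m)\big)\prod_i\rho(x_i).
\label{local}
\end{equation}
Indeed, $W$ times the volume of the box in Eq. (\ref{exact}) tends to
$\prod_i\rho(x_i)$. If this product is positive the box shrinks to an
interior point of the ordered region. If it is zero the limit vanishes,
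because $b_\cN$ is uniformly bounded.

For admissible $K$ we can also integrate the $q$th power,
\begin{equation}
\frac{Z_\cN}{\cN}\equiv\frac1\cN\sum_n\cP(n)^q=\int_\cC\varphi_\cN^q\,dx\to
J[\rho]\equiv\int_\cC f^q\,dx.  \label{Z}
\end{equation}
To see this we use H\"older's inequality on a set $E$ of volume $|E|$,
\begin{equation}
\int_E\varphi_\cN^q\leq|E|^{1-q}\Big(\int_E\varphi_\cN\Big)^q.  \label{holder}
\end{equation}
It makes $\varphi_\cN^q$ uniformly integrable, which gives convergence on
bounded sets. Next we divide $\cC$ into the sets
$E_j=\{2^{j_i}\leq1+x_i<2^{j_i+1}\text{ for all }i\}$, with integers
$j_1\geq\dots\geq j_m\geq0$. On $E_j$, for large $\cN$, Eq. (\ref{tail})
gives $\cN\Pi(n_i)\leq C2^{-\beta j_i}$ whenever $j_i\geq1$. Eqs.
(\ref{exact}) and (\ref{bbound}) then bound the mass of $E_j$ by
$C\prod_i2^{-\beta d_ij_i}$, while $|E_j|\leq\prod_i2^{j_i}$. With
$j_{m+1}=0$,
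\[
\int_{E_j}\varphi_\cN^q\leq C\prod_i2^{(1-q-q\beta d_i)j_i}
=C\prod_i2^{-\beta(qk_i-i/m)(j_i-j_{i+1})}.
\]
By Eq. (\ref{adm}) the right side is summable over $j$, and Eq. (\ref{Z})
follows.

For a power law the limit is explicit. We substitute $u_i=Bx_i^{-\beta}$ and
integrate over $u_1,u_2,\dots$ in turn. Each integral but the last is a beta
integral, and
\begin{equation}
M(z)\equiv\int_\cC f^z\,dx=
\frac{(\gamma B^\gamma)^{m(1-z)}\,\Gamma(a_m)}{z^{a_m}\prod_i\Gamma(d_i)^z}
\prod_{i=2}^m\frac{\Gamma(a_{i-1})\Gamma(g_i)}{\Gamma(a_{i-1}+g_i)},
\label{mellin}
\end{equation}
with $a_i=zk_i-i\gamma(1-z)$ and $g_i=1+z(d_i-1)$. On the line
$\mathrm{Re}\,z=q$ we have $\mathrm{Re}\,a_i=qk_i-i/m$. For admissible $K$,
therefore, the integral converges absolutely on this line and $M(z)$
\emph{has no zeros there}. We write $M(q)=\sigma_KB$, where $\sigma_K$
depends only on $K$ and $\alpha$.

Lastly, for a power law and any $K$, there is the pointwise bound
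\begin{equation}
\varphi_\cN(x)\leq C\,G(1+x_1,\dots,1+x_m),\qquad
G(y)=\prod_iy_i^{-1-\beta d_i}.  \label{G}
\end{equation}
With $\xi_i=n_i/\ell$, the interval $I_{n_i}$ lies between
$c\xi_i^{-\beta}$ and $C\xi_i^{-\beta}$ and has length at most
$C\xi_i^{-\alpha}/\ell$. Hence
$\varphi_\cN\leq C\prod_i\xi_i^{-1-\beta d_i}\exp(-c\xi_i^{-\beta})$, which
implies Eq. (\ref{G}) since $|\xi_i-x_i|\leq m$. The argument of $G$ ranges
over $D=\{y_1>\dots>y_m>1\}$, and successive integration shows that
\begin{equation}
\int_D\prod_iy_i^{-e_i}\,dy<\infty\quad\text{if and only if}\quad
e_1+\dots+e_i>i\ \text{ for all }i.  \label{crit}
\end{equation}
In particular $G^q$ is integrable on $D$ exactly when $K$ is admissible.

\section{Tsallis entropy from the requirement of extensivity}

Consider any entropy
\begin{equation}
S=\sum_ns(\cP(n)),  \label{trace}
\end{equation}
with $s$ continuous and concave on $[0,1]$ and $s(0)=0$. This is the class of
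trace forms associated with the first three Shannon--Khinchin axioms
\cite{ht1}. It contains the Tsallis entropy $S_q=(Z_\cN-1)/(1-q)$, $q>0$. We
say that $S$ is \emph{extensive} if $S/\cN$ has a finite positive limit. Our
main result is the following.

\medskip\noindent
(I) \emph{Let the source be a power law. If $K$ is admissible, then $S$ is
extensive if and only if $s(p)\sim\kappa p^q$ as $p\to0$ for some $\kappa>0$,
with $q$ as in Eq. (\ref{index}). In that case}
\begin{equation}
S\sim\kappa\,\sigma_KB\,\cN .  \label{main}
\end{equation}
\emph{If $K$ is not admissible, no entropy of the form (\ref{trace}) is
extensive.}
\medskip

We begin by normalizing $s$. Subtracting $s(1)p$ changes $S$ by a constant,
does not affect the condition on $s$ since $q<1$, and makes $s\geq0$. We
discard the case $s\equiv0$. By Eq. (\ref{G}), $\cP\leq C/W$, so replacing
$s$ by its maximum value beyond the point where this is reached does not
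change $S$ for large $\cN$. We may thus take $s$ bounded, concave and
nondecreasing on $[0,\infty)$, and then $s(Cp)\leq Cs(p)$ for $C\geq1$. By
Eq. (\ref{index}),
\begin{equation}
\frac S\cN=\int_\cC r_\cN(\varphi_\cN(x))\,dx,\qquad r_\cN(v)=W^qs(v/W).
\label{r}
\end{equation}

Let $K$ be admissible. If $s(p)\sim\kappa p^q$, then $r_\cN(v)\leq Cv^q$ and
$r_\cN(v)\to\kappa v^q$ locally uniformly. Eq. (\ref{main}) follows from Eqs.
(\ref{local}) and (\ref{G}) by dominated convergence.

For the opposite implication we use Wiener's theorem \cite{wiener}: a bounded
measurable function on the line vanishes almost everywhere if its convolution
with some integrable kernel, whose Fourier transform has no zeros, is
identically zero. In multiplicative form, if $X$ is a positive random
variable and $h$ is bounded and measurable, then
\begin{equation}
\langle X^{\mathrm i\omega}\rangle\neq0\ \ (\omega\in\mathbb R)
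\quad\text{and}\quad\langle h(\mu X)\rangle=0\ \ (\mu>0)
\quad\text{imply}\quad h=0\ \text{a.e.}  \label{wiener}
\end{equation}
(We can always give $X$ a density by multiplying it by an independent
lognormal variable.)

Suppose that $S/\cN\to\kappa M(q)$ with $0<\kappa<\infty$. Since $f>0$, there
is a $\delta>0$ such that $\varphi_\cN\geq\delta$ on a set of volume at least
$\delta$ for all large $\cN$. Eq. (\ref{r}) gives $s(\delta/W)\leq CW^{-q}$.
As $s$ is nondecreasing and consecutive values of $W$ have ratio tending to
one, $s(p)\leq Cp^q$ for all $p$. The concave functions $r_\cN$ are thus
bounded by $Cv^q$, and every sequence of them has a subsequence that
converges locally uniformly. Let $r$ be such a limit. When $\cN$ is replaced
by $\lfloor\lambda\cN\rfloor$ the limit becomes $\mu^{-q}r(\mu v)$, with
$\mu=\lambda^{-\gamma m}$, but the limit of $S/\cN$ stays the same. By
dominated convergence,
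\begin{equation}
\int_\cC\mu^{-q}\,r(\mu f(x))\,dx=\kappa M(q)\qquad\text{for all }\mu>0.
\label{conv}
\end{equation}
Now draw $x$ from the density $f^q/M(q)$, and put $X=f(x)$ and
$h(v)=v^{-q}r(v)-\kappa$. Eq. (\ref{conv}) says that
$\langle h(\mu X)\rangle=0$, and by Eq. (\ref{mellin})
\[
\langle X^{\mathrm i\omega}\rangle=M(q+\mathrm i\omega)/M(q)\neq0 .
\]
Hence $r(v)=\kappa v^q$, whatever the subsequence. It follows that
$W^qs(1/W)\to\kappa$ and, again by monotonicity, $s(p)\sim\kappa p^q$.

It remains to treat a set $K$ that is not admissible. We show that if $S$ is
finite for one large value $\cN_0$, then $S=o(\cN)$. Take $\Lambda$ large,
and consider configurations with $n_m\geq\Lambda$ and
$n_i\geq\Lambda n_{i+1}$ for $i<m$. In Eq. (\ref{exact}) with $\cN=\cN_0$ we
then have $u_{i-1}\leq u_i/2$ and $u_m\leq\cN_0/2$, so that
$\cP(n)\geq cG(n)$. Comparing the sum $S$ with an integral, we find that
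$s(G)$ is integrable over $\{y_m>2\Lambda,\ y_i>2\Lambda y_{i+1}\}$. This
region is the image of $D$ under $y_i\mapsto(2\Lambda)^{m+1-i}y_i$, a map
that multiplies $G$ by a constant. Therefore $\int_Ds(G)\,dy<\infty$.

Choose $i$ with $(m-\beta)k_i\leq i$, and define $\tau$ by
$\tau^{i+\beta k_i}=W$. Multiplication of $y_1,\dots,y_i$ by $\tau$ divides
$G$ by $W$ and sends $D$ into $D\cap\{y_1>\tau\}$. By Eq. (\ref{G}),
\begin{equation}
S\leq CW\int_Ds(G/W)\,dy\leq CW\tau^{-i}\int_{D\cap\{y_1>\tau\}}s(G)\,dy
=o(W\tau^{-i}).
\end{equation}
Since $W\tau^{-i}=\cN^{mk_i/(i+\beta k_i)}\leq\cN$, the proof of (I) is
complete.

For a single rank $k$ the index is $q=\alpha'=2-\alpha$, and
\begin{equation}
S_{\alpha'}\sim
\frac{\Gamma(\alpha'k-1)}{(\alpha-1)^{\alpha}\,(\alpha')^{\alpha'k-1}\,
\Gamma(k)^{\alpha'}}\;B\cN\qquad\text{when }\alpha'k>1.  \label{single}
\end{equation}
This establishes, for the actual distribution of $N(k)$, the role assigned to
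the dual index in Ref. \cite{yrg}. It also shows that the ranks
$k\leq1/\alpha'$ are exceptions, and their number diverges as $\alpha\to2$.
Under Zipf's law no single rank has an extensive entropy. A pair of ranks has
one, with $q=1/2$, unless it includes the first rank. Every triple has one,
with $q=2/3$, and for the three largest data Eq. (\ref{mellin}) gives
$S_{2/3}\sim\frac{81}{4}B\cN$.

The value of $q$ agrees with the known rule that $W\propto\cN^{a}$ equally
probable configurations call for $q=1-1/a$ \cite{tsallis,tgs,ht2}. That rule
cannot detect the dependence on the ranks in Eq. (\ref{adm}), which comes
from configurations where the $i$ largest observed sizes are exceptionally
large. Note also that we assumed no scaling form for $s$.

The other member of the dual pair belongs to the reciprocal sizes
$p_k=1/N(k)$ used in Ref. \cite{yrg}. Spread $\cP(n)$ uniformly over the box
$\prod_i(1/(n_i+1),1/n_i]$ to obtain their density $\psi$. For $t=2-q$,
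\begin{equation}
\frac1\cN\int\psi^t\,dp=\int_\cC\varphi_\cN^t
\prod_i\Big[\frac{n_i(n_i+1)}{\ell^2}\Big]^{t-1}dx\to
\int_\cC f^t\prod_ix_i^{2(t-1)}dx .  \label{dual}
\end{equation}
Dominated convergence applies for every $K$, by Eqs. (\ref{G}) and
(\ref{crit}), because here $e_1+\dots+e_i-i=\beta(tk_i-i/m)>0$. So the
Tsallis entropy $(1-\int\psi^t)/(t-1)$ is also asymptotically proportional to
$\cN$, with a negative coefficient since $\psi$ concentrates. For one rank
$t=\alpha$. The duality $\alpha\leftrightarrow2-\alpha$ thus corresponds to
the change of variable $N\leftrightarrow1/N$.

\section{Rank distributions from extensivity and maximum entropy}

We now prescribe the entropy and leave the source unknown. Some regularity is
needed, since an increasing relabeling of the sizes, such as $N\mapsto2^N$,
leaves $S$ unchanged. Monotonicity is enough.

\medskip\noindent
(II) \emph{Let $K$ be admissible and let the source be monotone. If $S_q$ is
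extensive, then $cN^{-\alpha}\leq P(N)\leq CN^{-\alpha}$ for large $N$, where
$\alpha=1+m(1-q)$. If $K$ is a single rank or $K=\{1,\dots,m\}$, the source
is a power law in the precise sense of Eq. (\ref{power}).}
\medskip

The support of $P$ is infinite, as otherwise $Z_\cN$ would be bounded. For
large $N$ take $\cN=\lceil1/\Pi(N)\rceil$. The number of data of size at
least $N$ is then asymptotically Poisson with mean one, so the event
$N(k_m)\geq N$ has probability at least $c$. By monotonicity and Eqs.
(\ref{exact}) and (\ref{bbound}), each configuration in this event has
$\cP\leq C[\cN P(N)]^m$. Writing $\cP^q=\cP\,\cP^{q-1}$ we obtain
\[
C\cN\geq Z_\cN\geq c\,[\cN P(N)]^{-\beta},\qquad\text{so that}\quad
P(N)\geq c\,\Pi(N)^{1+\gamma}.
\]
By convexity
$\Pi(N+1)^{-\gamma}-\Pi(N)^{-\gamma}\geq\gamma P(N)\Pi(N)^{-1-\gamma}\geq c$.
Summation gives Eq. (\ref{tail}), and with it $P(N)\leq CN^{-\alpha}$.

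Suppose next that $N^\alpha P(N)\to0$ along a sequence. A profile $\rho$
obtained from $\cN=\lfloor N^\beta\rfloor$ vanishes for $x>1$, so
$\rho_\lambda$ vanishes for $x>\lambda^{-\gamma}$. H\"older's inequality, as
in Eq. (\ref{holder}), gives $J[\rho_\lambda]\leq1/\lambda$. For large
$\lambda$ this contradicts Eq. (\ref{Z}). Hence $P(N)\geq cN^{-\alpha}$. This
step used only monotonicity, Eq. (\ref{tail}) and $\liminf Z_\cN/\cN>0$.

Every profile now lies between two positive multiples of $x^{-\alpha}$, and
$R$ has a locally Lipschitz inverse $Q$ on $(0,\infty)$, which is the scaled
size-rank function. We put $w(u)=\beta u^{1+\gamma}|Q'(u)|$. This function is
bounded, and it equals the constant $B^\gamma$ exactly when
$\rho=\beta Bx^{-\alpha}$. For $\rho_\lambda$ it becomes $w(u/\lambda)$. The
substitution $x_i=Q(u_i)$ in Eq. (\ref{Z}), applied to each $\rho_\lambda$,
gives
\begin{equation}
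J[\rho_\lambda]=\sigma_K\Big\langle\prod_iw(U_i/\lambda)^{\beta/m}\Big\rangle,
\label{Jw}
\end{equation}
where $(U_1,\dots,U_m)$ has probability density proportional to
$b(u)^q\prod_iu_i^{-\alpha/m}$.

Define $B$ by $Z_\cN/\cN\to\sigma_KB$, so that $J[\rho_\lambda]=\sigma_KB$
for all $\lambda$. For a single rank $k$ this reads
\[
\int_0^\infty u^{qk-2}\,[w(u)^\beta-B]\,e^{-q\lambda u}\,du=0,
\]
and $w^\beta=B$ by uniqueness of Laplace transforms. For $K=\{1,\dots,m\}$ we
have $b=e^{-u_m}$, and the condition says that
\[
\lambda^{m-\alpha}\int_0^\infty e^{-q\lambda u}\,d[F(u)^m],\qquad
F(u)=\int_0^uv^{-\alpha/m}w(v)^{\beta/m}\,dv,
\]
does not depend on $\lambda$. Then $F^m\propto u^{m-\alpha}$, so $w$ is
constant, and Eq. (\ref{Jw}) gives $w^\beta=B$. In both cases the only
profile is $\beta Bx^{-\alpha}$, which proves (II).

The same representation leads to a MEP. As constraint we use the mean of the
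deformed logarithm $\ln_{\alpha'}$ of the size at any one rank $k_*\geq2$,
\begin{equation}
\limsup_{\cN\to\infty}\frac{\langle\ln_{\alpha'}N(k_*)\rangle}{\cN}\leq
\frac{B}{\beta(k_*-1)},  \label{constraint}
\end{equation}
where $B>0$ is given.

\medskip\noindent
(III) \emph{Let $1<\alpha\leq2$ and let $K$ be admissible. Every monotone
source that satisfies Eq. (\ref{constraint}) has}
\begin{equation}
\liminf_{\cN\to\infty}\frac{S_q}{\cN}\leq\frac{\sigma_KB}{1-q},  \label{mep}
\end{equation}
\emph{with equality if and only if it is a power law of amplitude $B$.}
\medskip

Let $V$ and $V'$ be gamma variables of unit scale and of shapes $k_*$ and
$k_*-1$. For a power law of amplitude $B$, the size generated by the uniform
value $u$ satisfies $N^\beta/\cN\to B/u$ and $N^\beta/\cN\leq C/u$. By Eq.
(\ref{bbound}),
$\langle N(k_*)^\beta\rangle/\cN\to B\langle1/V\rangle=B/(k_*-1)$. Such a
source therefore meets the constraint, and by (I) it gives equality in Eq.
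(\ref{mep}). It remains to show that the constraint together with
$\liminf Z_\cN/\cN\geq\sigma_KB$ forces this power law.

The support is again infinite. With $\cN=\lceil1/\Pi(N)\rceil$ we have
$cN^\beta\leq\langle N(k_*)^\beta\rangle\leq C\cN$, which is Eq.
(\ref{tail}). The lower bound on $P$ and Eq. (\ref{Jw}) follow as before. Fix
a profile and put $h=w^\beta-B$. Let $U_*$ be one of the $U_i$, chosen
uniformly at random. Since $J[\rho_\lambda]\geq\sigma_KB$, the inequality
between arithmetic and geometric means in Eq. (\ref{Jw}) gives
\begin{equation}
\langle h(U_*/\lambda)\rangle\geq0\qquad\text{for all }\lambda>0.  \label{up}
\end{equation}

The constraint gives an inequality of the opposite sign. Let $Y$ have density
$\gamma y^{-1-\gamma}$ on $y>1$, and take $Y$, $V$, $V'$ and $U_*$
independent. Integration of $|Q'|$ shows that the size-rank function of
$\rho_\lambda$ is $Q_\lambda(u)=u^{-\gamma}\langle w(uY/\lambda)\rangle$.
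Because $\beta\leq1$, Jensen's inequality gives
\[
Q_\lambda(u)^\beta\geq u^{-1}\langle w(uY/\lambda)^\beta\rangle,
\]
as in Hardy's inequality for exponents below one \cite{hlp}. Along the
sequence that defines $\rho_\lambda$, $N(k_*)/\ell$ converges in distribution
to $Q_\lambda(V)$. By Fatou's lemma,
$\langle Q_\lambda(V)^\beta\rangle\leq B/(k_*-1)$. The density of $V$
multiplied by $(k_*-1)/u$ is that of $V'$, and so
\begin{equation}
A(\lambda)\equiv\langle h(V'Y/\lambda)\rangle\leq0\qquad\text{for all }
\lambda>0.  \label{down}
\end{equation}
Averaging Eq. (\ref{up}) over $V'Y$ gives
$\langle A(\lambda/U_*)\rangle\geq0$. But $A$ is continuous and nonpositive,
and $U_*$ has a positive density on $(0,\infty)$. Hence $A\equiv0$. Finally,
\[
\langle(V'Y)^{\mathrm i\omega}\rangle=
\frac{\Gamma(k_*-1+\mathrm i\omega)}{\Gamma(k_*-1)}\,
\frac{\gamma}{\gamma-\mathrm i\omega}\neq0,
\]
and Eq. (\ref{wiener}) gives $h=0$. Every profile equals
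$\beta Bx^{-\alpha}$, and (III) is proved.

The maximizers reproduce the curve from which we started. By Eqs.
(\ref{exact}) and (\ref{bbound}), for a power law
$\beta B\cN[\ln_\alpha N(1)-\ln_\alpha N(k+1)]$ converges in distribution to
a sum of $k$ independent exponential variables of mean one, a classical
property of order statistics \cite{david}. Replacing the sum by its mean
gives Eq. (\ref{curve}), in which $\beta B=1$ and ranks are counted from
zero. In Ref. \cite{yrg} this curve is a stationary point of a functional of
unnormalized weights. In (III) it comes from a global maximum over sources,
for the entropy that (I) has already singled out.

\section{Counting the contracted configuration space}

As more ranks are included, the index in Eq. (\ref{index}) approaches one. We
now go to the end of this sequence and consider the complete list
$N(1),\dots,N(\cN)$. Let $H_t(\mu)=(1-t)^{-1}\ln\sum_j(e^{-\mu}\mu^j/j!)^t$
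be the R\'enyi entropy of a Poisson variable of mean $\mu$, with $H_1$ its
Shannon entropy.

\medskip\noindent
(IV) \emph{Let the source be a power law and let $0<\varepsilon<1$. The
smallest number $\Omega$ of complete ranked lists with total probability at
least $1-\varepsilon$ satisfies}
\begin{equation}
\ln\Omega\sim\eta_\alpha L,\qquad L=(\beta B\cN)^{1/\alpha},\qquad
\eta_\alpha=\int_0^\infty H_1(x^{-\alpha})\,dx.  \label{count}
\end{equation}

The coding of unordered samples was studied in Ref. \cite{varshney}. We use
the Poisson sampling method of Ref. \cite{acharya}, where the scale
$\cN^{1/\alpha}$ was obtained, up to a constant factor, for the coding
redundancy of power-law classes.

A ranked list is determined by the numbers $\nu_N$ of data of each size $N$.
Let $\cP_0$ be the law under which these are independent Poisson variables of
means $\cN P(N)$. The true law, which we again call $\cP$, is $\cP_0$
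conditioned on $\sum_N\nu_N=\cN$. By Stirling's formula this event has
probability at least $1/(e\sqrt\cN)$.

Fix $t_0$ with $1/\alpha<t_0<1$. R\'enyi entropies decrease with their order,
and for $t\geq t_0$
\[
0\leq H_t(\mu)\leq H_{t_0}(\mu)\leq C\ln(1+\mu^{t_0}).
\]
For $\mu\leq1$ the last inequality holds because the sum that defines
$H_{t_0}$ is at most $1+C\mu^{t_0}$. For $\mu\geq1$, H\"older's inequality
bounds that sum by $C\langle(1+j)^a\rangle^{t_0}\leq C\mu^{at_0}$, with $a$
any integer larger than $(1-t_0)/t_0$. Now $\cN P(\lceil Lx\rceil)$ tends to
$x^{-\alpha}$ and is at most $Cx^{-\alpha}$. Since $\alpha t_0>1$, dominated
convergence gives
\[
\frac1L\sum_NH_t(\cN P(N))\to\eta(t)=\int_0^\infty H_t(x^{-\alpha})\,dx,
\]
and also $\eta(t)\to\eta_\alpha$ as $t\to1$. By independence,
\begin{equation}
\sum_\nu\cP_0(\nu)^t=\exp\{(1-t)[\eta(t)+o(1)]L\}.  \label{renyi}
\end{equation}

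We apply Markov's inequality to $\cP_0(\nu)^{t-1}$, with $t$ slightly below
and then slightly above one. For each $\delta>0$ this shows that
$|\ln\cP_0(\nu)+\eta_\alpha L|>\delta L$ has $\cP_0$-probability at most
$e^{-cL}$. Conditioning multiplies probabilities by a factor between $1$ and
$e\sqrt\cN$. Hence, with probability tending to one, the observed list has
\[
e^{-(\eta_\alpha+2\delta)L}\leq\cP(\nu)\leq e^{-(\eta_\alpha-2\delta)L}.
\]
There are at most $e^{(\eta_\alpha+2\delta)L}$ such lists, and any set of
probability $1-\varepsilon$ contains at least
$[1-\varepsilon-o(1)]e^{(\eta_\alpha-2\delta)L}$ of them. This proves (IV).

We can now measure the contraction. A ranked list of total size $T$ is a
partition of the integer $T$, and the number $\Omega_T$ of all partitions
obeys $\ln\Omega_T\sim\pi\sqrt{2T/3}$ \cite{hardy}. In probability, $T$ is of
order $\cN^\gamma$, $\cN\ln\cN$ or $\cN$ according as $\alpha<2$, $\alpha=2$
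or $\alpha>2$ \cite{feller}. Thus $\ln\Omega/\ln\Omega_T$ is of order
\begin{equation}
\cN^{-(2-\alpha)/(2\alpha\beta)}\ \ (\alpha<2),\qquad
(\ln\cN)^{-1/2}\ \ (\alpha=2),\qquad
\cN^{-(\alpha-2)/(2\alpha)}\ \ (\alpha>2).
\end{equation}
The accessible lists are a vanishing fraction of the possible ones, even on a
logarithmic scale, in agreement with the picture of Ref. \cite{yrg}. By this
measure, however, Zipf's law is the \emph{least} contracted of the power
laws.

No Tsallis entropy is extensive for the complete list. For an index below one
the typical lists alone contribute at least $e^{cL}$. For an index above one
the entropy is bounded. The Shannon entropy is at most the R\'enyi entropy of
order $t_0$, which is $O(L)$ by Eq. (\ref{renyi}). Stretched-exponential
growth is associated instead with the entropy
$\sum\cP\,[\ln(1/\cP)]^{\delta}$ \cite{cirto}, and here $\delta=\alpha$:
\begin{equation}
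\sum_\nu\cP(\nu)\,[\ln(1/\cP(\nu))]^\alpha\sim
\eta_\alpha^{\,\alpha}\,\beta B\,\cN .
\end{equation}
Indeed $L^{-1}\ln(1/\cP)\to\eta_\alpha$ in probability. Its moments converge
too, since by Eq. (\ref{renyi}) it exceeds $x$ with probability at most
$e\sqrt\cN\,e^{-(1-t_0)(x-C)L}$.

\section{Discussion}

We have tied together three properties of ranked data: a power-law source, an
entropy of the Tsallis form at small probabilities, and extensivity. For a
monotone source observed at an admissible single rank, or at its $m>\alpha$
leading ranks, any two of them imply the third, with $q=1-(\alpha-1)/m$. The
dual index $2-\alpha$ of Ref. \cite{yrg} is the first member of this family.
Its vanishing at Zipf's law marks the point where no single rank has an
extensive entropy, and the higher members continue the description to every
exponent. The complete list lies outside this regime, as its number of
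accessible configurations grows like a stretched exponential.

The results are asymptotic in the number of data, and they rest on the
independent sampling model of Refs. \cite{pietronero,yrg}. Correlated data,
such as earthquake sequences, require a separate study. Two questions also
remain within the model. For admissible sets other than a single rank or the
leading ranks, (II) fixes the exponent of the source but does not exclude
bounded oscillations of its amplitude. And the proof of (III) uses the
concavity of $x^{\alpha-1}$, so it includes Zipf's law but does not decide
whether the MEP holds for $\alpha>2$.

\end{document}
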